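\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\title{Stable Supercoherent States of Pseudo-Boson--Phermion Systems\\ and Non-Hermitian su(2) Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supercoherent states of the boson-phermion oscillator resolve the identity on the whole Hilbert space and keep their form in time. We determine when both properties survive the replacement of bosons by pseudo-bosons. For quadratic Hamiltonians with any number of modes, they do if and only if the anti-Hermitian part of the bosonic Hamiltonian is at most linear in the canonical variables. Displaced vacua then have both properties, even when the eigenvectors are not a basis. Otherwise \emph{no} pair of families of states has them, whatever its form and measure. The proof rests on an inequality obeyed by every temporally stable bi-overcomplete system. The same inequality gives the exact threshold for a class of pseudo-bosons defined by superpotentials, excludes the imaginary cubic oscillator, and fixes the optimal bound for the non-Hermitian su(2) Hamiltonian up to a factor independent of the spin.
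\end{abstract}

\section{Introduction}

Non-Hermitian Hamiltonians with real eigenvalues, such as the imaginary cubic oscillator~\cite{BB} and the Swanson oscillator~\cite{Swanson}, have two biorthogonal sets of eigenvectors. Their coherent states accordingly come in pairs~\cite{CDMT07,Trifonov}. Cherbal, Drir, Maamache and Trifonov~\cite{CDMT} constructed such a pair for a supersymmetric oscillator made of one ordinary boson and one phermion (pseudo-Hermitian fermion~\cite{Mostafazadeh}). The phermion is described by the spin-$\frac12$ Hamiltonian $\omega J_3+\alpha J_-+\beta J_+$. They showed that these supercoherent states (SCS) are bi-normal and bi-overcomplete, and proposed extending the scheme to systems of pseudo-bosons and phermions.

In~\cite{CDMT} the metric is a $2\times2$ matrix, so convergence is not an issue. For pseudo-bosons the eigenvectors often fail to be a basis~\cite{DK,MSV}. The closest results in this setting are due to Bagarello. He obtained resolutions of the identity on the whole Hilbert space under the assumption that the eigenvectors are a Riesz basis~\cite{B10a,B10b} or, for states of Gazeau--Klauder type, a basis~\cite{B20}. Without such an assumption, his general theorem gives a resolution on a dense subspace~\cite{B21,B22,Bbook}. To our knowledge, it has not been decided whether a better choice of states can remove this restriction.

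We decide the question for systems that are \emph{stable}, a property which holds whenever time evolution relabels the states and preserves the measure. Throughout, \emph{bi-overcomplete} means that the identity is resolved between all vectors of the Hilbert space. The \emph{bound} of a system measures the absolute convergence of this resolution. Precise definitions are in Section~\ref{s4}. Our results are the following.

\begin{enumerate}
\item[(A)] \emph{Let the bosonic part $H_b$ of the supersymmetric Hamiltonian \eqref{Hs} be quadratic, with any number of modes. A stable bi-overcomplete system exists if and only if $H_b-H_b^\dagger$ has degree at most one. In that case the displacement SCS, written in suitable normal modes, form such a system, and their bosonic factor has the least possible bound.}
\item[(B)] \emph{For the pseudo-bosons $e^{v}ae^{-v}$, $e^{v}a^\dagger e^{-v}$, with $v(x)$ as in \eqref{vclass}, such a system exists if and only if $v'$ is bounded. The displacement SCS then form one.}
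\item[(C)] \emph{The oscillator $-d^2/dx^2+ix^3$ has no such system.}
\item[(D)] \emph{For the su(2) Hamiltonian of spin $j$, the infimum $C_j$ of the bounds of all such systems obeys}
\begin{equation}\label{Cj}
\cosh^{2j}\chi\le C_j\le\cosh^{2j+2}\chi,\qquad
\sinh\chi=\frac{|\alpha-\beta|}{\sqrt{\omega^2+4\alpha\beta}} .
\end{equation}
\end{enumerate}

The SCS of~\cite{CDMT} are the one-mode case of (A) with $H_b=H_b^\dagger$. A Riesz basis of eigenvectors is itself a stable bi-overcomplete system, so (C) strengthens the theorem of Siegl and Krej\v{c}i\v{r}\'{\i}k~\cite{SK} that the cubic oscillator has no such basis. The existence parts of (A) and (B) use the classical Moyal and Plancherel identities; Gaussian calculations for the shifted oscillator already appear in~\cite{B10b}. The main novelty lies in the non-existence statements and the optimal bounds.

Section~\ref{s2} treats the su(2) Hamiltonian for all spins. Section~\ref{s3} introduces the supersymmetric models and estimates the Gram determinants of their eigenvectors. The basic inequality is derived in Section~\ref{s4}, and (A)--(D) are proved in Section~\ref{s5}. Scalar products are linear in the second argument.

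\section{Non-Hermitian su(2) Hamiltonian of arbitrary spin}\label{s2}

In the unitary representation of spin $j$, take
\begin{equation}\label{H}
H=\omega J_3+\alpha J_-+\beta J_+=\omega J_3+(\alpha+\beta)J_1+i(\beta-\alpha)J_2 ,
\end{equation}
with real parameters, $\alpha\ne\beta$ and $\Omega=\sqrt{\omega^2+4\alpha\beta}>0$. The number $\chi$ in \eqref{Cj} satisfies $\Omega^2\cosh^2\chi=\omega^2+(\alpha+\beta)^2$. Therefore
\[
K_1=\frac{\omega J_3+(\alpha+\beta)J_1}{\Omega\cosh\chi},\qquad
K_2=\operatorname{sgn}(\beta-\alpha)J_2,\qquad K_3=-i[K_1,K_2]
\]
are the spin components in a rotated frame. Their commutation relations give
\begin{equation}\label{rho}
H=\Omega(K_1\cosh\chi+iK_2\sinh\chi)=\rho^{-1}\,\Omega K_1\,\rho,\qquad \rho=e^{-\chi K_3}.
\end{equation}

Exponential maps of this kind were found in~\cite{CDMT}. The one in \eqref{rho} is as well conditioned as possible. Indeed, if $THT^{-1}$ is Hermitian, then $\|e^{-itH}\|\le\|T\|\|T^{-1}\|$ for real $t$. At $t=\pi/\Omega$ we have $e^{-itH}=e^{2\chi K_3}e^{-i\pi K_1}$, whence
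\begin{equation}\label{cond}
\|T\|\|T^{-1}\|\ge e^{2j\chi}=\|\rho\|\|\rho^{-1}\| .
\end{equation}

We shall need the action of $\rho$ on the spin coherent states $|\mathbf u\rangle$, $\mathbf u\in S^2$. These resolve the identity with the measure $d\mu=(2j+1)\,d\mathbf u/4\pi$~\cite{Arecchi}. Let $u_3$ be the component of $\mathbf u$ along the axis of $K_3$. Since $|\mathbf u\rangle$ is the $2j$-th tensor power of a spinor, a $2\times2$ calculation yields
\begin{equation}\label{mob}
\rho^{\mp1}|\mathbf u\rangle=p_\pm^{\,j}\,|\mathbf u^\pm\rangle,\qquad
p_\pm=\cosh\chi\pm u_3\sinh\chi,\qquad
u_3^\pm=\frac{u_3\cosh\chi\pm\sinh\chi}{p_\pm}.
\end{equation}
The azimuth is unchanged. Thus $\mathbf u\mapsto\mathbf u^\pm$ are bijections of the sphere, with $d\mu(\mathbf u^\pm)=p_\pm^{-2}d\mu(\mathbf u)$.

All spins occur together in the Schwinger realization $J_+=a_1^\dagger a_2$, $J_-=a_2^\dagger a_1$, $J_3=\frac12(a_1^\dagger a_1-a_2^\dagger a_2)$. For $\nu>\Omega/2$ it gives the bosonic oscillator
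\begin{equation}\label{schw}
\nu(a_1^\dagger a_1+a_2^\dagger a_2)+\omega J_3+\alpha J_-+\beta J_+ ,
\end{equation}
with frequencies $\nu\pm\Omega/2$. It is one of the models of the next section.

\section{Pseudo-Hermitian supersymmetric extension}\label{s3}

Let $b_1,\dots,b_m$ be ordinary fermions, and let $\rho_f$ be any positive definite operator on their Fock space $\mathcal H_f$. Define the phermion operators
\[
B_k=\rho_f^{-1}b_k\rho_f,\qquad B_k^\#=\rho_f^{-1}b_k^\dagger\rho_f,\qquad \tilde B_k=(B_k^\#)^\dagger .
\]
On $\mathcal H_b=L^2(\mathbb R^m)$ we take pseudo-bosons, which satisfy
\[
[A_k,A_l^\#]=\delta_{kl},\qquad [A_k,A_l]=[A_k^\#,A_l^\#]=0,
\]
and we put $\tilde A_k=(A_k^\#)^\dagger$. For frequencies $0<\Omega_1\le\dots\le\Omega_m$, the Hamiltonian on $\mathcal H_b\otimes\mathcal H_f$ is
\begin{equation}\label{Hs}
H_s=H_b+H_f,\qquad H_b=\sum_k\Omega_kA_k^\#A_k,\qquad H_f=\sum_k\Omega_kB_k^\#B_k .
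\end{equation}
The charges $Q=\sum_k\sqrt{2\Omega_k}\,A_k^\#B_k$ and $Q^\#=\sum_k\sqrt{2\Omega_k}\,A_kB_k^\#$ obey $Q^2=Q^{\#2}=0$ and $\{Q,Q^\#\}=2H_s$. The model of~\cite{CDMT} has $m=1$, $A=a$ and $A^\#=a^\dagger$.

Given vacua with $A_k\psi_0=0$, $\tilde A_k\phi_0=0$ and $\langle\phi_0,\psi_0\rangle=1$, the vectors
\[
\psi_n=\prod_k\frac{(A_k^\#)^{n_k}}{\sqrt{n_k!}}\,\psi_0,\qquad
\phi_n=\prod_k\frac{(A_k^\dagger)^{n_k}}{\sqrt{n_k!}}\,\phi_0
\]
are biorthonormal eigenvectors of $H_b$ and $H_b^\dagger$, with eigenvalues $E_n=\sum_k\Omega_kn_k$. Let $N(E)$ be the number of indices with $E_n\le E$, and set
\begin{equation}\label{Gamma}
\Gamma(E)^2=\det\big(\langle\psi_n,\psi_{n'}\rangle\big)\,\det\big(\langle\phi_n,\phi_{n'}\rangle\big),
\qquad E_n,E_{n'}\le E .
\end{equation}
Section~\ref{s4} will show that stable systems require $\log\Gamma(E)=O(N(E))$. We therefore estimate $\Gamma$ for two classes of pseudo-bosons.

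In the \emph{quadratic class}, $A_k$ and $A_k^\#$ are complex linear combinations of $1$ and the ordinary bosons $a_l,a_l^\dagger$. They act on the Schwartz space. We assume that the matrices
\[
G_{kl}=[A_k,A_l^\dagger],\qquad \tilde G_{kl}=[\tilde A_k,\tilde A_l^\dagger]
\]
are positive definite, which ensures normalizable vacua. The oscillator \eqref{schw} is in this class, because its $A_k$ and $\tilde A_k$ are independent combinations of $a_1,a_2$ alone. So is, up to an additive constant, the Swanson oscillator $\omega a^\dagger a+\alpha a^2+\beta a^{\dagger2}$ with $\omega>|\alpha+\beta|$. For it,
\[
A\propto(\omega+\Omega_1)a+2\beta a^\dagger,\qquad A^\#\propto(\omega+\Omega_1)a^\dagger+2\alpha a,\qquad \Omega_1=\sqrt{\omega^2-4\alpha\beta},
\]
and $\omega+\Omega_1>2\max(|\alpha|,|\beta|)$.

Write $G^{-1}=R^\dagger R$ and $\tilde G^{-1}=\tilde R^\dagger\tilde R$, with $R,\tilde R$ upper triangular and positive on the diagonal. The operators $c_k=\sum_lR_{kl}A_l$ are ordinary bosons, unitarily equivalent to the $a_k$. Their vacuum is $\psi_0$, and their number states $|n\rangle$ form an orthonormal basis. The commutation relations give, for some matrix $S$ and numbers $\zeta_l$,
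\begin{equation}\label{RS}
A_l^\#=\sum_{k\le l}c_k^\dagger R_{kl}+\sum_kc_kS_{kl}+\zeta_l,\qquad
S^TR=R^TS,\qquad \tilde G=G^{-1}-S^\dagger S .
\end{equation}

Expand $\psi_n$ by means of \eqref{RS}. Choosing $c_l^\dagger R_{ll}$ in every factor gives $\|\psi_0\|\prod_kR_{kk}^{n_k}|n\rangle$. Every other choice gives a multiple of some $|n'\rangle$ with
\[
E_{n'}\le E_n,\qquad \sum_kk\,n'_k<\sum_kk\,n_k .
\]
The passage from $|n\rangle$ to $\psi_n$ is thus triangular on each set $\{n:E_n\le E\}$. In particular the $\psi_n$ are complete, and by the same argument so are the $\phi_n$. As $\phi_0$ is orthogonal to all $\psi_n$ with $n\ne0$, we have $\langle\phi_0,\psi_0\rangle\neq0$, which justifies our normalization. Triangularity also gives
\[
\log\Gamma(E)=N(E)\log\big(\|\psi_0\|\|\phi_0\|\big)+\sum_k\log(R_{kk}\tilde R_{kk})\sum_{E_n\le E}n_k .
\]
By Riemann summation over a simplex, the mean of $n_k$ over $E_n\le E$ is $E/((m+1)\Omega_k)+o(E)$. Summing by parts, with $\Omega_{m+1}^{-1}=0$, we obtain
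\begin{equation}\label{sigma}
\lim_{E\to\infty}\frac{\log\Gamma(E)}{E\,N(E)}=\sigma
:=\frac1{2(m+1)}\sum_{r=1}^m\Big(\frac1{\Omega_r}-\frac1{\Omega_{r+1}}\Big)\log\Delta_r .
\end{equation}
Here
\[
\Delta_r=\prod_{k\le r}(R_{kk}\tilde R_{kk})^2=\det(G^{-1})_{[r]}\,\det(\tilde G^{-1})_{[r]},
\]
and the subscript $[r]$ denotes the upper left $r\times r$ block.

By \eqref{RS}, $G^{-1}\ge\tilde G$. The Schur complement formula gives $(\tilde G^{-1})_{[r]}\ge(\tilde G_{[r]})^{-1}$, with equality exactly when $\tilde G_{kl}=0$ for $k\le r<l$. Hence every $\Delta_r\ge1$, and $\sigma\ge0$. Moreover, $\sigma=0$ exactly when $\Delta_m=1$ and $\Delta_r=1$ at each $r$ with $\Omega_r<\Omega_{r+1}$. The first condition means $G^{-1}=\tilde G$. The others then say that this matrix does not connect different frequencies. With $\hat\Omega=\operatorname{diag}(\Omega_k)$, we conclude that $\sigma=0$ is equivalent to
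\begin{equation}\label{zero}
S=0,\qquad [G,\hat\Omega]=0 .
\end{equation}

If \eqref{zero} holds, then $R$ also commutes with $\hat\Omega$, and
\begin{equation}\label{normal}
H_b=\sum_k\Omega_k(c_k^\dagger+\gamma_k)c_k,\qquad \gamma=\zeta R^{-1}.
\end{equation}
So $H_b-H_b^\dagger$ has degree at most one.

Conversely, suppose that $H_b-H_b^\dagger$ has degree at most one. The quadratic part of $H_b$ is
\[
c^\dagger R\hat\Omega R^{-1}c+c^TS\hat\Omega R^{-1}c .
\]
It contains no $c^\dagger c^\dagger$ terms, so the second summand vanishes and $R\hat\Omega R^{-1}$ is Hermitian. The latter property says that $R^\dagger R=G^{-1}$ commutes with $\hat\Omega$, and then $R$ does too. The matrix $\Sigma=SR^{-1}$ is symmetric by \eqref{RS}. The vanishing of $c^T\Sigma\hat\Omega c$ thus gives $(\Omega_k+\Omega_l)\Sigma_{kl}=0$, and \eqref{zero} follows. We have shown that \emph{$\sigma>0$ unless $H_b-H_b^\dagger$ has degree at most one, in which case $H_b$ has the form \eqref{normal}.}

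In the \emph{superpotential class}, studied in~\cite{B10b,B20,B21}, we have $m=1$, $A=e^vae^{-v}$ and $A^\#=e^va^\dagger e^{-v}$. The function $v(x)$ is real and smooth. We assume
\begin{equation}\label{vclass}
\limsup_{|x|\to\infty}\frac{|v(x)|}{x^2}<\frac12,\qquad
\lim_{x\to\pm\infty}v'(x)\ \text{ exist in }[-\infty,\infty].
\end{equation}
Now $\psi_n=e^vh_n$ and $\phi_n=e^{-v}h_n$, where the $h_n$ are the Hermite functions. Both sets are complete. Indeed, if $f$ is orthogonal to one of them, the Fourier transform of $fe^{\pm v-x^2/2}$ is entire and vanishes to all orders at the origin.

Suppose that $v'$ is unbounded, and let $\Gamma_N$ be \eqref{Gamma} for the lowest $N$ states. On $\mathbb R^N$ put $w(\lambda)=\sum_iv(\lambda_i)$ and
\[
F(\lambda)=\frac{|\det(h_{i-1}(\lambda_k))|}{\sqrt{N!}}
=\mathrm{const}\cdot e^{-|\lambda|^2/2}\prod_{i<k}|\lambda_i-\lambda_k| .
\]
A Gram determinant is the squared norm of a Slater determinant, so $\Gamma_N=\|e^wF\|\,\|e^{-w}F\|$. The function $F^2$ is a probability density, with one-particle density $d_N=\sum_{n<N}h_n^2$~\cite{Mehta}. In particular, the mean of $|\lambda|^2$ is $N^2/2$. With $\mathbf e=(1,\dots,1)$,
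\[
F(\lambda+\mathbf e)F(\lambda-\mathbf e)=e^{-N}F(\lambda)^2,\qquad
F(e^u\lambda)F(e^{-u}\lambda)=e^{-2|\lambda|^2\sinh^2u}F(\lambda)^2 .
\]
Translating or dilating $e^wF$ and $e^{-w}F$ in opposite senses leaves the product of their norms unchanged. The Cauchy--Schwarz inequality, followed by Jensen's inequality, then gives
\begin{align}
\log\Gamma_N&\ge\int[v(x+1)-v(x-1)]\,d_N(x)\,dx-N,\label{shift}\\
\log\Gamma_N&\ge\int[v(e^ux)-v(e^{-u}x)]\,d_N(x)\,dx-N^2\sinh^2u .\label{dil}
\end{align}

Under $h_n^2$, the mean of $x^2$ is $n+\frac12$, and the mean of $x^4$ is $\frac34(2n^2+2n+1)\le3(n+\frac12)^2$. By the Paley--Zygmund inequality, $x^2>\frac12(n+\frac12)$ has probability at least $1/12$. Using parity and keeping only $n\ge(N-1)/2$, we get
\[
\int_{\sqrt N/2}^\infty d_N(x)\,dx\ge \frac N{48}.
\]

The changes $v\to-v$ and $x\to-x$ preserve $\Gamma_N$, so we may assume $v'(+\infty)=+\infty$. Then $L_N=\inf_{x\ge\sqrt N/4}v'(x)$ tends to infinity. If $v'(-\infty)>-\infty$, then $v'\ge-M$ for some $M>0$, and we use \eqref{shift}. Otherwise $xv'(x)\ge-M$ for some $M>0$, and we use \eqref{dil} with $u=N^{-1/2}$. In both cases the bracket is at least $-2M$ everywhere. For large $N$ it is at least $L_N$ on $x>\sqrt N/2$. Therefore, \emph{if $v'$ is unbounded},
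\begin{equation}\label{vgrow}
\frac{\log\Gamma_N}{N}\ge\frac{L_N}{48}-O(1)\longrightarrow\infty .
\end{equation}

\section{Stable bi-overcomplete systems}\label{s4}

In this section $H$ is any Hamiltonian on a Hilbert space $\mathcal H$ with the following properties. Its eigenvalues $E_n$ are real, and finitely many, counted with multiplicity, lie below each bound. The eigenvectors $\psi_n$ of $H$ and $\phi_n$ of $H^\dagger$ are biorthonormal. Their finite linear spans $V$ and $W$ are dense. Functions of $H$ on $V$, and of $H^\dagger$ on $W$, are defined through the eigenvalues.

Let $(Y,\mu)$ be a $\sigma$-finite measure space. Two weakly measurable families $\Psi_y,\Phi_y\in\mathcal H$ form a \emph{bi-overcomplete system} if
\begin{equation}\label{res}
\int_Y\langle f,\Psi_y\rangle\langle\Phi_y,g\rangle\,d\mu(y)=\langle f,g\rangle
\qquad\text{for all }f,g\in\mathcal H .
\end{equation}
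The integral is a Lebesgue integral, as in the theory of reproducing pairs~\cite{SB}. Put
\[
I(f,g)=\int_Y|\langle f,\Psi_y\rangle\langle\Phi_y,g\rangle|\,d\mu(y),\qquad
C=\sup_{\|f\|=\|g\|=1}I(f,g).
\]
We call $C$ the \emph{bound} of the system. It is always finite. By Fatou's lemma, $I(f,\cdot)$ is a finite lower semicontinuous seminorm, and Baire's theorem makes it bounded. The same argument then applies to $f\mapsto\sup_{\|g\|=1}I(f,g)$.

We call the system \emph{stable} if
\begin{equation}\label{stable}
I\big(e^{itH^\dagger}f,e^{itH}g\big)=I(f,g)\qquad(f\in W,\ g\in V,\ t\in\mathbb R).
\end{equation}
This follows from temporal stability in the usual sense~\cite{GK,CDMT07}. Indeed, suppose that there are measure-preserving maps $y\mapsto y_t$ such that, up to phases,
\begin{equation}\label{relabel}
\Psi_{y_t}=e^{-itH}\Psi_y,\qquad \Phi_{y_t}=e^{-itH^\dagger}\Phi_y .
\end{equation}
These equations need only hold when tested against $W$ and $V$ respectively. A change of variable then gives \eqref{stable}.

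Grassmann labels are included by carrying out the Berezin integral first. This leaves a finite sum, whose index we absorb in $y$. The evolution $\xi_k\mapsto e^{-i\Omega_kt}\xi_k$ multiplies the components of the states by phases only.

Consider now a stable bi-overcomplete system, and fix an eigenvalue $E$. Subscripts on $V$ and $W$ will restrict the eigenvalues. For $f\in W_{\ge E}$ and $g\in V_{\ge E}$ define
\[
u_y(t)=\big\langle\Psi_y,e^{it(H^\dagger-E)}f\big\rangle\,\big\langle\Phi_y,e^{it(H-E)}g\big\rangle .
\]
The first factor has been conjugated relative to \eqref{res}. This does not change the modulus, so $\int|u_y(t)|\,d\mu=I(f,g)$ for real $t$. It does, however, make $u_y$ a finite sum of exponentials $e^{i\nu t}$ with $\nu\ge0$. Each of these satisfies the Poisson formula, and hence, for $s>0$,
\[
u_y(is/2)=\int_{\mathbb R}u_y(t)\,\frac{(s/2)\,dt}{\pi(t^2+s^2/4)} .
\]
The kernel is a probability density, so Tonelli's theorem gives $\int|u_y(is/2)|\,d\mu\le I(f,g)$. The left side equals $I(f_s,g_s)$, where $f_s=e^{-s(H^\dagger-E)/2}f$ and $g_s=e^{-s(H-E)/2}g$. By \eqref{res}, it is at least $|\langle f_s,g_s\rangle|$. Thus \emph{every stable bi-overcomplete system obeys}
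\begin{equation}\label{key}
\big|\big\langle f,e^{-s(H-E)}g\big\rangle\big|\le C\|f\|\|g\|
\qquad(f\in W_{\ge E},\ g\in V_{\ge E},\ s>0).
\end{equation}
The states enter this inequality only through $C$.

The closures of $W_{\ge E}$ and $V_{\ge E}$ are $V_{<E}^\perp$ and $W_{<E}^\perp$. To see the first claim, note that the bounded operator $1-\sum_{E_n<E}|\phi_n\rangle\langle\psi_n|$ maps the dense space $W$ onto $W_{\ge E}\subset V_{<E}^\perp$ and fixes each vector of $V_{<E}^\perp$. The second claim is symmetric. Letting $s\to\infty$ in \eqref{key} and then taking closures, we find
\begin{equation}\label{level}
\Big|\sum_{E_n=E}\langle f,\psi_n\rangle\langle\phi_n,g\rangle\Big|\le C\|f\|\|g\|
\qquad(f\perp V_{<E},\ g\perp W_{<E}).
\end{equation}

Let $d$ be the multiplicity of $E$. For $E_n=E$, let $\psi_n'$ be the component of $\psi_n$ orthogonal to $V_{<E}$, and $\phi_n'$ the component of $\phi_n$ orthogonal to $W_{<E}$. By \eqref{level}, the operator $\sum_{E_n=E}|\psi_n'\rangle\langle\phi_n'|$ has norm at most $C$. The product of its $d$ nonzero singular values is therefore
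\[
\Big[\det\big(\langle\psi'_n,\psi'_{n'}\rangle\big)\det\big(\langle\phi'_n,\phi'_{n'}\rangle\big)\Big]^{1/2}\le C^d .
\]
By Gram--Schmidt, the left side is the factor by which \eqref{Gamma} changes when the level $E$ is added. Multiplying over the levels, we obtain, \emph{for every $E$},
\begin{equation}\label{det}
\Gamma(E)\le C^{N(E)} .
\end{equation}
For a nondegenerate ground state, the first of these inequalities reads
\begin{equation}\label{ground}
C\ge\|\psi_0\|\|\phi_0\| .
\end{equation}

\section{Supercoherent states}\label{s5}

We begin with the non-existence parts of (A) and (B). Suppose that $H_s$ has a stable bi-overcomplete system. In \eqref{res} and \eqref{stable}, insert the test vectors $f\otimes\rho_f|0\rangle$ and $g\otimes\rho_f^{-1}|0\rangle$, where $|0\rangle$ is the fermion vacuum. Their scalar product is $\langle f,g\rangle$, and their second factors do not evolve. The partial scalar products of $\Psi_y$ with $\rho_f|0\rangle$, and of $\Phi_y$ with $\rho_f^{-1}|0\rangle$, thus form a stable bi-overcomplete system for $H_b$.

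By \eqref{det}, $\log\Gamma(E)/N(E)$ is then bounded above. In the quadratic class, \eqref{sigma} forces $\sigma=0$, so $H_b-H_b^\dagger$ has degree at most one. In the superpotential class, \eqref{vgrow} forces $v'$ to be bounded. In particular, \emph{for $\alpha\neq\beta$, the supersymmetric extensions of the Swanson oscillator and of the bosonic su(2) oscillator \eqref{schw} have no stable bi-overcomplete system.}

For the remaining cases we follow the displacement method of~\cite{CDMT}. In the quadratic class we use the modes of \eqref{normal}, that is, $A_k=c_k$ and $A_k^\#=c_k^\dagger+\gamma_k$. This choice leaves $H_b$ unchanged. For $z\in\mathbb C^m$, the normally ordered displacement operators give
\[
\Psi_z=e^{-|z|^2/2}e^{z\cdot A^\#}\psi_0,\qquad
\Phi_z=e^{-|z|^2/2}e^{z\cdot A^\dagger}\phi_0 .
\]
These vectors are written out below. Let $|\xi\rangle$ be the ordinary fermion coherent state with Grassmann labels $\xi_1,\dots,\xi_m$, for which $b_k|\xi\rangle=\xi_k|\xi\rangle$, $\langle\xi|\xi\rangle=1$ and $\int d\xi^*d\xi\,|\xi\rangle\langle\xi|=1$~\cite{CG}. The two families of SCS are
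\begin{equation}\label{scs}
|z,\xi\rangle=\Psi_z\otimes\rho_f^{-1}|\xi\rangle,\qquad
\widetilde{|z,\xi\rangle}=\Phi_z\otimes\rho_f|\xi\rangle .
\end{equation}
They are bi-normal. The first consists of eigenvectors of $A_k,B_k$ and the second of $\tilde A_k,\tilde B_k$, with eigenvalues $z_k,\xi_k$. Since
\[
\langle\phi_n,\Psi_z\rangle=\langle\psi_n,\Phi_z\rangle=e^{-|z|^2/2}\prod_k\frac{z_k^{n_k}}{\sqrt{n_k!}},
\]
equation \eqref{relabel} holds with $z_k\mapsto e^{-i\Omega_kt}z_k$, which preserves $d\mu=d^{2m}z/\pi^m$. The Berezin integral turns the phermion factor into the finite sum $\sum_\epsilon\rho_f^{-1}|\epsilon\rangle\langle\epsilon|\rho_f=1$ over occupation numbers, and each term of this sum is stationary. It only remains to prove \eqref{res} for $\Psi_z,\Phi_z$.

For \eqref{normal}, take $\|\psi_0\|=1$. Then $\phi_0=e^{-\gamma^*\cdot c^\dagger}\psi_0$ has norm $e^{|\gamma|^2/2}$. In terms of the unitary operators $U(z)=e^{z\cdot c^\dagger-z^*\cdot c}$,
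\[
\Psi_z=e^{\gamma\cdot z}\,U(z)\psi_0,\qquad \Phi_z=e^{-(\gamma\cdot z)^*}U(z)\phi_0 .
\]
The scalar factors cancel in \eqref{res}. Moyal's identity~\cite{Folland} states that, for all $f,g,\psi,\phi\in\mathcal H_b$,
\begin{equation}\label{moyal}
\int\langle f,U(z)\psi\rangle\langle U(z)\phi,g\rangle\,d\mu(z)=\langle\phi,\psi\rangle\langle f,g\rangle .
\end{equation}
This proves \eqref{res}. Together with the Cauchy--Schwarz inequality, it gives $C\le\|\psi_0\|\|\phi_0\|$. In view of \eqref{ground}, \emph{the bound equals $e^{|\gamma|^2/2}$, and no stable system for $H_b$ has a smaller one.} This completes the proof of (A).

Stability cannot be dropped from (A). For every Hamiltonian of the quadratic class, $U(z)\psi_0$ and $U(z)\phi_0$ are bi-normal eigenvectors of the $A_k$ and $\tilde A_k$. They are bi-overcomplete by \eqref{moyal}, but for $\sigma>0$ they are not stable.

In the superpotential class, let $|v'|\le L$. Here $\Psi_z=e^v|z\rangle$ and $\Phi_z=e^{-v}|z\rangle$, where $|z\rangle$ is the Glauber state. Write $z=(q+ip)/\sqrt2$, so that $d\mu=dq\,dp/2\pi$. Up to scalar factors which cancel in \eqref{res}, the two states are $e^{ipx}w_q^\pm(x)$, with
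\[
w_q^\pm(x)=\pi^{-1/4}\exp\big[-\tfrac12(x-q)^2\pm(v(x)-v(q))\big].
\]
For every $x$ we have $\int w_q^\pm(x)^2dq\le2e^{L^2}$ and $\int w_q^+(x)w_q^-(x)\,dq=1$. Plancherel's theorem in $p$ gives
\[
\int|\langle f,e^{ipx}w_q^\pm\rangle|^2\,d\mu=\iint|f(x)|^2w_q^\pm(x)^2\,dx\,dq\le2e^{L^2}\|f\|^2 .
\]
Hence the integral in \eqref{res} converges absolutely. By Plancherel's theorem again, it equals $\iint f^*g\,w_q^+w_q^-\,dx\,dq=\langle f,g\rangle$. This completes the proof of (B). For example, if $v=(1+x^2)^{\delta/2}$ with $0<\delta<2$, a stable system exists exactly when $\delta\le1$.

We turn to $H=-d^2/dx^2+ix^3$ on its maximal domain in $L^2(\mathbb R)$. We use the following known facts. The operator is m-accretive, so $e^{-sH}$ is a contraction semigroup, and the eigenfunctions of $H$ and of $H^\dagger$ are complete~\cite{SK}. Its eigenvalues $E_0<E_1<\cdots$ are real~\cite{DDT,Shin} and algebraically simple~\cite{Tai}. The ratio $E_n/n^{6/5}$ has a positive limit~\cite{Sibuya}. Section~\ref{s4} therefore applies. Suppose that a stable bi-overcomplete system exists. As $e^{-sH}$ is bounded, \eqref{key} extends to all $f\perp V_{<E}$ and $g\perp W_{<E}$.

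Fix a nonzero $\theta\in C_c^\infty(0,1)$, and put $E=E_N$ and $s=N^{-11/10}$. The functions $\theta(\sqrt N\,x-k)$, $k=0,\dots,2N$, span a space of dimension $2N+1$. This space contains a unit vector $g$ which satisfies the $2N$ conditions $g\perp W_{<E}$ and $e^{-sH}g\perp V_{<E}$. Taking $f=e^{-sH}g$ in \eqref{key}, we get
\begin{equation}\label{small}
\|e^{-sH}g\|\le Ce^{-sE_N}\longrightarrow0\qquad(N\to\infty).
\end{equation}
On the other hand, the spanning functions have disjoint supports in $[0,3\sqrt N]$. Hence $\|g'\|=O(\sqrt N)$ and $\|g''\|=O(N)$. For $0\le r\le s$ we have $rx^2\le9$ on the support of $g$, so $\|(e^{-irx^3}g)''\|=O(N)$ uniformly in $r$. Duhamel's formula now gives
\[
\big\|e^{-sH}g-e^{-isx^3}g\big\|\le\int_0^s\big\|(e^{-irx^3}g)''\big\|\,dr=O(N^{-1/10}).
\]
Thus $\|e^{-sH}g\|\to1$, contradicting \eqref{small}. This proves (C).

Finally, consider the su(2) Hamiltonian \eqref{H}. The lowest eigenvector of $K_1$ is a spin coherent state with $u_3=0$. By \eqref{rho} and \eqref{mob}, $\|\psi_0\|\|\phi_0\|=\cosh^{2j}\chi$, so \eqref{ground} is the lower bound in \eqref{Cj}.

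For the upper bound, take $\Psi_{\mathbf u}=\rho^{-1}|\mathbf u\rangle$ and $\Phi_{\mathbf u}=\rho|\mathbf u\rangle$. This system is bi-normal and bi-overcomplete. It is stable, because the evolution rotates $\mathbf u$ about the axis of $K_1$. The changes of variable in \eqref{mob} show that
\[
\int\frac{|\langle f,\Psi_{\mathbf u}\rangle|^2}{p_+^{2j+2}}\,d\mu=\|f\|^2,\qquad
\int\frac{|\langle\Phi_{\mathbf u},g\rangle|^2}{p_-^{2j+2}}\,d\mu=\|g\|^2 .
\]
Since $p_+p_-=\cosh^2\chi-u_3^2\sinh^2\chi\le\cosh^2\chi$, the Cauchy--Schwarz inequality gives $C\le\cosh^{2j+2}\chi$. This proves (D). Transporting Hermitian coherent states by a similarity $T$ yields directly only the estimate $C\le\|T\|\|T^{-1}\|$. By \eqref{cond}, that estimate is worse by a factor exponential in $j$, for every choice of metric.

\section{Concluding remarks}

We have determined how far the supercoherent states of~\cite{CDMT} extend to two classes of pseudo-boson--phermion systems. The phermions never cause an obstruction. In the bosonic sector, stability and bi-overcompleteness are compatible exactly when the non-Hermiticity is at most linear, or, in the superpotential class, when $v'$ is bounded. Whenever any system has both properties, the displacement states do.

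This dividing line differs from the one drawn by metrics and bases. Already for one mode with $\gamma\ne0$, the eigenvectors of \eqref{normal} are not a basis~\cite{MSV,B22}. Its coherent states nevertheless resolve the identity on the whole space, and not only on the dense subspace used in~\cite{B22}. For the Swanson and cubic oscillators, by contrast, no choice of stable states achieves this.

Our negative results concern Lebesgue integrals in the original scalar product. They do not exclude resolutions on dense subspaces, conditionally convergent summation methods, or a change of Hilbert space by a singular metric. We also do not know whether \eqref{key} is sufficient for the existence of a stable system for a general Hamiltonian.

\end{document}
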